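\documentclass[12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbf A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Nb}{\mathcal N}
\newcommand{\Na}{N_{\mathrm{aut}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Global Hopf bifurcation in networks\\ with fast feedback cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Fiedler gave sufficient conditions for a fast feedback cycle with nonzero self-loops to cause global Hopf bifurcation. We give a necessary and sufficient condition for all signed networks with nonzero self-loops, autocatalytic or not. It asks for one of three feedback cores, which consist of four, five, or six terms of a determinant. If a core is present, a fast subnetwork induces global Hopf bifurcation. If none is present, no choice of coefficients produces a Hopf point. For a single cycle with prescribed coefficients we also obtain the exact criterion on subintervals of the parameter range.

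\medskip\noindent
When self-loops may be missing, the same three cores characterize transverse crossings of imaginary eigenvalues. They remain necessary for global Hopf bifurcation, but an example shows that they are no longer sufficient.
\end{abstract}

\tableofcontents

\section{Signed networks and oscillations}

In many models of gene regulation, metabolism, or ecology, the signs of the interactions are known much better than their strengths. One would like to decide from these signs whether the model can oscillate.

A \emph{signed network} $\Gamma$ on the vertices $1,\dots,M$ is given by signs $s_{mm'}\in\{0,\pm1\}$. Nonzero signs are edges $m'\to m$. Let $\Q(\Gamma)$ be the set of real matrices with these signs, viewed as the possible Jacobians of $\dot x=f(x)$ at a steady state. We call $\Gamma$ \emph{nondegenerate} if every vertex has a self-loop, $s_{mm}\ne0$. Positive self-loops are \emph{autocatalytic}. A \emph{subnetwork} arises by deleting vertices and edges, while retaining the self-loops of the remaining vertices.

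Our starting point is Fiedler's main theorem \cite[theorem 2.2]{Fie21}. It concerns one nondegenerate cycle which is much faster than the rest of the network. Conditions on its length, its sign, and its self-loops imply global Hopf bifurcation. The motivation given there is to find oscillations when the conditions for sign stability \cite{JKD77} fail. We determine exactly which nondegenerate networks allow this. Single cycles do not suffice: the minimal networks can be arbitrarily large even if no cycle has length above two.

Angeli, Banaji and Pantea \cite[question Q2]{ABP14} ask when a class of matrices has nonzero imaginary eigenvalues, and give graph conditions which rule out Hopf bifurcation. Our theorem \ref{main} answers their question for sign patterns with nonzero diagonal. Small patterns and special families have been studied through refined inertias \cite{BDM12,COD16}. For reaction networks, Vassena \cite{Vas24} and Blokhuis, Stadler and Vassena \cite{BSV25} deduce periodic orbits from a change of inertia under diagonal scaling. These are sufficient conditions. We borrow the word ``core'' from \cite{BSV25}, where it denotes a minimal submatrix with such a spectral property. Our cores form an explicit and complete list.

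Some ingredients are classical. Comparing modulus and phase along a cycle underlies the secant condition \cite{TO78}. Adding an independent imaginary diagonal is familiar from $D$-stability. It leads here to matrices with prescribed phases, as in \cite{MOTD97,EHL98}. Our reduction of bipartite graphs by deletion and contraction is modeled on the theory of real sign nonsingular matrices, notably Little's theorem \cite{Lit75}. The nonlinear tool is the center index of \cite{MPY82,Fie85}, used as in \cite{Fie21}.

Section \ref{s2} states the results, and section \ref{s3} reduces them to counting unstable eigenvalues. Section \ref{s4} contains the principal argument, the classification of cores. We complete the proofs in section \ref{s5} and give four examples in section \ref{s6}.

\section{Main results}\label{s2}

As in \cite{Fie21}, consider $\dot x=f(\varepsilon,a,x)$ on $\R^M$, with $f,f_x$ continuous in $(a,x)$. Assume a parameter-independent steady state $x^*$ with Jacobian
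\begin{equation}\label{jac}
\mathcal A(\varepsilon,a)=
\begin{pmatrix}\A(a)+\varepsilon\A'&\varepsilon\mathbf B\\
\varepsilon\mathbf C&\varepsilon\mathbf D\end{pmatrix}.
\end{equation}
The fast block $\A(a)$ has size $N\le M$. The blocks $\A',\mathbf B,\mathbf C$ are independent of $a$ and bounded in $\varepsilon$. The fixed block $\mathbf D$ is \emph{hyperbolic}: it has no spectrum on the imaginary axis.

We use \emph{global Hopf bifurcation} in the sense of \cite[corollary 3.4]{Fie21}. It means that there are finitely many nondegenerate Hopf points whose center indices have nonzero sum. This implies a global continuum of periodic orbits; see section \ref{s3}.

\begin{defi}
The family $\A(a)$ \emph{induces global Hopf bifurcation} on an interval $J$ if, for all $\A',\mathbf B,\mathbf C,\mathbf D$ as above and all sufficiently small $\varepsilon>0$, every $f$ with Jacobian \eqref{jac} has global Hopf bifurcation from $x^*$ for $a\in J$.
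\end{defi}

We begin with the normalized cycles of \cite{Fie21}:
\begin{equation}\label{cyc}
\A(a)=\begin{pmatrix}-a\alpha_1&&&\beta\\1&-a\alpha_2&&\\&\ddots&\ddots&\\&&1&-a\alpha_N\end{pmatrix},
\qquad \beta=\pm1,\quad\prod_m|\alpha_m|=1 .
\end{equation}
Let $\Na$ count the negative $\alpha_m$. For $0\le a<1$, let $\omega(a)$ be the positive solution of $\prod_m(\omega^2+a^2\alpha_m^2)=1$. Put $\omega(a)=0$ for $a\ge1$. With arguments in $[0,\pi]$, define
\begin{equation}\label{theta}
\Theta(a)=\frac1{2\pi}\sum_{m=1}^N\arg\bigl(i\omega(a)+a\alpha_m\bigr)-\frac{1-\beta}4 .
\end{equation}
This function is continuous, and constant on $[1,\infty]$.

\begin{thm}\label{cycles}
Let $0\le a_-<a_+\le\infty$ and $\Theta(a_\pm)\notin\Z$. The cycle \eqref{cyc} induces global Hopf bifurcation on $(a_-,a_+)$ if and only if
\[
\lfloor\Theta(a_+)\rfloor-\lfloor\Theta(a_-)\rfloor\ne0 .
\]
For small $\varepsilon$, this integer is the sum of the center indices, up to sign.
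\end{thm}

Fiedler's theorem is the case where $a_-$ equals or is close to $0$, and $a_+$ is infinite or close to $1$. Theorem \ref{cycles} needs no assumption on the arithmetic or harmonic mean of the $\alpha_m$. It also covers cycles which fail the conditions of \cite{Fie21} for all values of the $|\alpha_m|$; see section \ref{ex1}.

For a general network $\Gamma$, attach a variable $t_{mm'}$ to each edge and a variable $\tau_m$ to each vertex. Define
\begin{equation}\label{P}
\begin{aligned}
P_\Gamma(t,\tau)&=\det\bigl(i\diag(\tau_m)-(s_{mm'}t_{mm'})\bigr)\\
&=\sum_L\ \prod_{C\in L}\Bigl(-\beta_C\prod_{e\in C}t_e\Bigr)\prod_{m\text{ not on }L}(i\tau_m).
\end{aligned}
\end{equation}
The sum runs over all families $L$ of vertex-disjoint cycles, including the empty family. Self-loops count as cycles, and $\beta_C$ is the sign of $C$. Thus $P_\Gamma$ can be read off from the graph. Its monomials are distinct and have coefficients $\pm1,\pm i$.

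\begin{defi}
A \emph{core} of type $k\in\{1,2,3\}$ is a polynomial
\begin{equation}\label{core}
\gamma\,(U_0-V_1-\dots-V_k+iU_+-iU_-),\qquad\gamma\in\{\pm1,\pm i\},
\end{equation}
whose monomials satisfy exactly the following multiplicative relations and their consequences:
\[
k=1:\ \text{none};\qquad k=2:\ V_1V_2=U_+U_-;\qquad k=3:\ V_1V_2V_3=U_0U_+U_-.
\]
The network $\Gamma$ \emph{contains a core} if $P_\Gamma$ becomes a core when some of its variables, possibly none, are set to zero.
\end{defi}

Our main result is the following.

\begin{thm}\label{main}
For every nondegenerate signed network $\Gamma$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma$ contains a core.
\item There are a subnetwork $\Gamma'$, a vertex $m$, and a family $\A(a)\in\Q(\Gamma')$, $a>0$, with $\A_{mm}=s_{mm}a$ and all other entries constant, which induces global Hopf bifurcation on a maximal interval of invertibility.
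\item Some matrix in $\Q(\Gamma)$ has a nonzero purely imaginary eigenvalue.
\end{enumerate}
\end{thm}

The interval in (ii) is $(0,\infty)$, unless $\A(a)$ is singular at one value $a_0>0$. In that case it is one of $(0,a_0-\delta)$ and $(a_0+\delta,\infty)$, for arbitrarily small $\delta>0$. The same excision occurs in \cite{Fie21}. We may place the remaining edges of $\Gamma$ in the blocks $\A',\mathbf B,\mathbf C,\mathbf D$, with $\mathbf D$ diagonally dominant. The bifurcation then takes place in $\Q(\Gamma)$ itself.

The parameter in (ii) is a single self-loop. With the common scaling of all self-loops used in \eqref{cyc}, the statement would be false; see section \ref{ex1}. Without nondegeneracy, the following remains true.

\begin{thm}\label{deg}
Let $\Gamma$ be any signed network.
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ contains a core if and only if some smooth path in $\Q(\Gamma)$ has a simple nonreal eigenvalue which crosses the imaginary axis transversely.
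\item If $\Gamma$ contains no core, then any two hyperbolic matrices joined by a path of invertible matrices in $\Q(\Gamma)$ have the same unstable dimension. Hence all center indices vanish.
\end{enumerate}
\end{thm}

The converse of (b) is false; see section \ref{ex4}.

\section{Global Hopf bifurcation}\label{s3}

Write $\mu(A)$ for the number of eigenvalues of $A$ with positive real part, with multiplicity. Consider $\dot x=f(a,x)$ with $f,f_x$ continuous. A \emph{Hopf point} is a steady state with a nonzero imaginary eigenvalue. It is \emph{nondegenerate} if its Jacobian is invertible. At an isolated nondegenerate Hopf point, let $2\chi$ be the change of $\mu$ along the branch of steady states, as $a$ increases. The \emph{center index} is $(-1)^\mu\chi$. A \emph{virtual period} of a stationary or periodic solution $x(t)$ is the minimal period of a nonconstant periodic pair $(x(t),y(t))$, where $\dot y=f_x(a,x(t))y$.

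We quote the following from \cite{Fie85}, in the form of \cite[corollary 3.4]{Fie21}.

\begin{thm}\label{glob}
Let $\mathcal U\subseteq\R\times\R^M$ be open and contain every periodic orbit which it meets. Suppose $\mathcal U$ contains finitely many Hopf points, all nondegenerate, whose center indices have nonzero sum. Then the set of periodic solutions and Hopf points in $\mathcal U$ has a connected component, containing a Hopf point, which is unbounded, or accumulates at $\partial\mathcal U$, or has unbounded virtual periods.
\end{thm}

We always take for $\mathcal U$ the set $J\times\R^M$ without the steady states other than $x^*$. It is open if the Jacobian at $x^*$ is invertible on $J$. The next lemma is the perturbation argument of \cite{Fie21}, for a general fast block.

\begin{lem}\label{lift}
Let $\A(a)$ be affine in $a$, and $J=(a_-,a_+)$ with $0\le a_-<a_+\le\infty$. On the closure of $J$, assume that $\A(a)$ is invertible and its imaginary eigenvalues are simple. Assume hyperbolicity at finite endpoints. If $a_+=\infty$, assume that $(i\omega-\A(a))^{-1}$ is bounded for all real $\omega$ and large $a$.

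Then, for small $\varepsilon>0$, the Jacobian \eqref{jac} is invertible on $J$ and has finitely many Hopf points. Their center indices sum to $\pm\frac12\bigl(\mu(\A(a_+))-\mu(\A(a_-))\bigr)$.
\end{lem}

\begin{proof}
Consider any set of pairs $(a,\omega)$ on which $(i\omega-\A(a))^{-1}$ is bounded. There, the Schur complement of the fast block in $i\omega-\mathcal A$ is $i\omega-\varepsilon\mathbf D+O(\varepsilon^2)$. It is invertible for small $\varepsilon$, because $(i\omega-\varepsilon\mathbf D)^{-1}=O(1/\varepsilon)$ uniformly in $\omega$. This remains true while $\A',\mathbf B,\mathbf C$ are scaled to zero.

Hence $\mathcal A$ is invertible on $J$. It is hyperbolic with $\mu(\mathcal A)=\mu(\A)+\mu(\mathbf D)$ at finite endpoints, and for all large $a$ if $a_+=\infty$. We may therefore assume $a_+<\infty$. The pairs $(a,\omega)$ for which $i\omega$ is an eigenvalue of $\mathcal A$ lie close to the compact set of such pairs for $\A$. So these eigenvalues are simple, and locally analytic in $a$.

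If Hopf values of $a$ accumulate at some point, the real part of one such eigenvalue vanishes identically nearby. The set of accumulation points is thus open and closed in $[a_-,a_+]$. It misses the endpoints, so it is empty. Finally, $(-1)^\mu=\sign\det(-\mathcal A)$ is constant, and the numbers $\chi$ add up to half the total change of $\mu$.
\end{proof}

\section{Linear feedback cores}\label{s4}

We work in a class of determinants which is closed under elimination. Let $G$ be a bipartite multigraph whose vertices are $n$ \emph{rows} and $n$ \emph{columns}. Each edge $e$ joins a row $r(e)$ to a column $c(e)$. It carries a \emph{gain} $g_e\in\{\pm1,\pm i\}$ and its own variable $t_e$. Put
\[
Z_{rc}(t)=\sum_{e\text{ joins }r,c}g_et_e,\qquad P_G=\det Z.
\]
The polynomial \eqref{P} has this form. A \emph{regular zero} is a zero with all $t_e>0$ at which the real-linear differential $dP_G$ maps onto $\C$. We say that $G$ contains a core if deleting edges turns $P_G$ into a core.

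\begin{prop}\label{three}
$P_G$ has a regular zero if and only if $G$ contains a core.
\end{prop}

We will use three elementary reductions.

\emph{Deletion.} If $G$ has a regular zero after some edges are deleted, then $G$ has one, by the implicit function theorem.

\emph{Factorization.} Assume $P_G\not\equiv0$. For a set $R$ of rows, the set $\Nb(R)$ of adjacent columns then has at least $|R|$ elements. If equality holds for a nonempty proper subset $R$, then $P_G=\pm P_{G_1}P_{G_2}$ for two smaller graphs with disjoint variables. In that case $G$ has a regular zero exactly if some $G_j$ has one. A core of one factor, times a term of the other, is a core of $G$.

If there is no such $R$, we call $G$ \emph{indecomposable}. Then $G$ is connected, and every edge variable occurs in $P_G$, by Hall's theorem. Moreover $P_G$ is irreducible. Indeed, it is linear and homogeneous in the variables at any one vertex. In a factorization these variables all belong to the same factor, and connectedness leaves only one factor.

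\emph{Contraction.} Suppose a row $r$ has just two edges, with gains $g_1,g_2$ and variables $t_1,t_2$, to different columns $c_1,c_2$. Delete $r$ and merge these columns. In the resulting graph $G'$, put
\[
(g'_e,t'_e)=(-g_2g_e,t_2t_e)\ \text{ if }c(e)=c_1,\qquad
(g'_e,t'_e)=(g_1g_e,t_1t_e)\ \text{ if }c(e)=c_2,
\]
and leave the other edges unchanged. Expansion along $r$ gives $P_G(t)=\pm P_{G'}(t')$. The map $t\mapsto t'$ is a surjective submersion of positive orthants, and it leaves the relations among monomials unchanged. So $G$ has a regular zero exactly if $G'$ has one, and a core of $G'$ gives a core of $G$. Columns can be contracted in the same way.

A set of complex numbers \emph{positively spans} if its nonnegative combinations fill $\C$. A row is a \emph{tripod} at $x\in\C^n$ if it has exactly three edges, and the numbers $g_ex_{c(e)}$ positively span. Order these numbers counterclockwise. Two consecutive edges $e,e'$ form a \emph{corner} from $c(e)$ to $c(e')$. Its \emph{slack} is $\pi$ minus the angle between the two numbers. For $x_c=e^{i\phi_c}$, the slack has the form
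\begin{equation}\label{slack}
\phi_{c(e)}-\phi_{c(e')}+\mathrm{const},\qquad \mathrm{const}\in\tfrac\pi2\Z .
\end{equation}
The three slacks are positive and sum to $\pi$. Let $t_e(\phi)$ be the sine of the slack of the corner not containing $e$. Up to a common factor, these are the only real weights with $\sum_e g_et_ex_{c(e)}=0$ in that row.

\begin{lem}\label{tripod}
Let $G$ be indecomposable, and let every row be a tripod at some vector $x=e^{i\phi}$. Then $P_G$ has a regular zero, or $P_G$ is a constant multiple of a real polynomial.
\end{lem}

\begin{proof}
The hypothesis holds on an open set of $\phi$. Pass to an open subset on which every set of rows of $Z(t(\phi))$ has constant rank. Put $w_e=g_et_e(\phi)x_{c(e)}$ and $W=Z(t(\phi))\diag(x)$. The row sums of $W$ vanish. Choose a minimal dependent set $R$ of rows, and let $W_R$ be the submatrix on $R\times\Nb(R)$. Its graph is connected, and its left kernel is spanned by a vector $y$ without zero entries.

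We determine the right kernel of $W_R$. Put $v_e=(g_ex_{c(e)})^{-2}$. Then $w_ev_e=\overline{w_e}$, so both $\sum w_e$ and $\sum w_ev_e$ vanish in every row. The $v_e$ are not constant on a tripod. Hence each $\zeta\in\ker W_R$ satisfies
\begin{equation}\label{circle}
\zeta_{c(e)}=\xi_{r(e)}+\eta_{r(e)}v_e\qquad(r(e)\in R),
\end{equation}
with unique numbers $\xi_r,\eta_r$. By constant rank we may continue $\zeta,\xi,\eta$ smoothly in $\phi$. Differentiate \eqref{circle} with respect to one $\phi_c$, multiply by $y_{r(e)}w_e$, and sum over $e$. The derivatives of $\zeta$ drop out because $y^TW_R=0$. Those of $\xi$ and $\eta$ drop out row by row. What remains is
\[
0=\sum_{c(e)=c}y_{r(e)}w_e\eta_{r(e)}v_e
=\sum_{r\in R}y_rW_{rc}(\zeta_c-\xi_r)=-\sum_{r\in R}y_r\xi_rW_{rc}.
\]
So $(y_r\xi_r)$ is a left kernel vector, and $\xi_r=\xi$ is independent of $r$. Now \eqref{circle} reads
\begin{equation}\label{gauge}
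g_e^2\,x_{c(e)}^2\,(\zeta_{c(e)}-\xi)=\eta_{r(e)}.
\end{equation}
By connectedness, $\xi$ and one $\eta_r$ determine $\zeta$. Thus $\ker W_R$ has dimension one or two.

In dimension one, $|\Nb(R)|=|R|$, so $R$ consists of all rows. Then $Z$ has corank one, and $\partial P_G/\partial t_e$ is a fixed nonzero multiple of $y_{r(e)}g_ex_{c(e)}$. Any tripod shows that the zero is regular.

In dimension two, $|\Nb(R)|=|R|+1$. For nonconstant $\zeta$, both sides of \eqref{gauge} are nonzero on all edges at $R$. Thus $g_e^2=\pm1$ is the product of a row sign and a column sign. Multiplying rows and columns by powers of $i$, and shifting $\phi$ accordingly, we may assume that all gains at $R$ are real. The real matrix $Z_R(t(\phi))$ then has kernel
\[
K=\operatorname{span}_\R\{(\cos\phi_c)_{c\in\Nb(R)},\ (\sin\phi_c)_{c\in\Nb(R)}\}.
\]
Laplace expansion gives $P_G=\sum_{c\in\Nb(R)}\Delta_cQ_c$. Here $\Delta$ is the vector of signed maximal minors of $Z_R$, and the polynomials $Q_c$ involve only variables of the other rows.

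At $t(\phi)$ we have $\Delta=0$. Any $|R|-1$ rows of $Z_R$ are independent. Hence, for each edge $e$ at $R$, the derivative $\partial\Delta/\partial t_e$ is a nonzero vector in $K$ which vanishes at $c(e)$. Two edges of a tripod give independent vectors, so $d\Delta$ has image $K$. For any positive values of the variables in the other rows we obtain a zero of $P_G$. It is regular if $Q$ maps $K$ onto $\C$, that is, if
\[
\sum_{c<c'}\Im(\overline{Q_c}Q_{c'})\sin(\phi_{c'}-\phi_c)\ne0 .
\]
The sine functions are linearly independent on our open set. If there is no regular zero, all $\Im(\overline{Q_c}Q_{c'})$ therefore vanish identically. Choose $Q_c\not\equiv0$. Then $P_G\overline{Q_c}=\overline{P_G}Q_c$, where bars conjugate coefficients. Since $P_G$ is irreducible and has higher degree than $Q_c$, it divides $\overline{P_G}$. This is the second alternative.
\end{proof}

\begin{proof}[Proof of proposition \ref{three}]
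The logarithms of the monomials in \eqref{core} can be prescribed freely, subject to the stated relation. Choose $U_0=1$, all $V_j=v$, and $U_\pm=v^{k/2}e^{\pm s}$. The core becomes $\gamma(1-kv+2iv^{k/2}\sinh s)$, with a regular zero at $v=1/k$, $s=0$. So a core implies a regular zero.

For the converse, let $G$ be a counterexample with the fewest edges, and write $P=P_G$. By the reductions, $G$ is indecomposable, and no regular zero is left after deleting edges. If $n=1$, a regular zero requires all four gains, which form a core of type 1. So $n\ge2$. Every vertex then has two distinct neighbors. By contraction, it has degree at least three.

\emph{Step 1: $G$ is cubic, and all rows are tripods.}
Fix any regular zero and any vertex. Write $P=\sum t_eP_e$, with the sum over the edges at this vertex. The derivatives $P_e$ do not depend on the variables of these edges.

Suppose all these $P_e$ vanish at the zero. Then $dP=\sum t_e\,dP_e$. If one $dP_e$ is onto, we can keep only that edge at the vertex. Otherwise $dP_e=z_e\ell_e$, with complex numbers $z_e$ and real covectors $\ell_e$, and
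\[
0\ne\Re dP\wedge\Im dP=\sum_{e<e'}t_et_{e'}\Im(\overline{z_e}z_{e'})\,\ell_e\wedge\ell_{e'}.
\]
So two of the edges suffice for a regular zero. Both cases contradict minimality. It follows that $Z$ has corank one, and that $P_e=y_{r(e)}g_ex_{c(e)}$ for left and right kernel vectors $y,x$ without zero entries. In particular,
\begin{equation}\label{indep}
\text{every proper subset of the rows of $Z$ is independent.}
\end{equation}

Suppose next that the $P_e$ at our vertex lie on one real line $\Lambda$. The weights $(t_e)$ at this vertex are then a sum of nonnegative vectors, each supported on two edges and each satisfying $\sum t_eP_e=0$. Some derivative of $P$ in another variable lies outside $\Lambda$. It depends linearly on these weights, so it lies outside $\Lambda$ for one of the summands. Again two edges suffice, a contradiction.

So the $P_e$ span $\C$ over $\R$. Since $\sum t_eP_e=0$, they positively span. No proper subset does, for it would give a regular zero with fewer edges. A minimal positively spanning set in the plane is a tripod or a \emph{cross}, which consists of two opposite pairs on different lines.

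Because each row positively spans, every vector near $x$ is the kernel vector at some nearby regular zero. A row of degree four must remain a cross under all such perturbations. Hence its opposite pairs are parallel edges with opposite gains. The same holds for columns. Such a pair cannot belong to a tripod. So if one vertex is a cross, all are. Each row equation in $Zx=0$ then has two summands on different real lines, and both must vanish. This gives $Z=0$, contrary to corank one. Step 1 follows.

\emph{Step 2: the polytope of phases.}
Rescale the columns positively so that $x=e^{i\phi}$ at our regular zero. Keep its corners fixed, and regard the slacks \eqref{slack} as affine functions of $\phi\in\R^n/\R(1,\dots,1)$. Let $\Pi$ be the set where all slacks are positive. It is a nonempty open polytope, bounded because $G$ is connected. Each facet is given by the slack of a corner from some column $c_1$ to another column $c_2$. All corners whose slack vanishes on this facet go from $c_1$ to $c_2$, and they have the same slack function. We claim that there are at least two.

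Suppose there is only one. Let it lie in row $r$, with gains $g_1,g_2$ and variables $t_1,t_2$. Let $e$ be the third edge at $r$. At a relative interior point of the facet, the vector $x'=e^{i\phi}$ satisfies $g_1x'_{c_1}=-g_2x'_{c_2}$, and all other rows are tripods. Delete $e$ and contract $r$, to obtain $G'$. Give the merged column the value $x'_{c_2}/g_1=-x'_{c_1}/g_2$. Then every row of $G'$ is a tripod.

A cubic bipartite multigraph is a union of three perfect matchings, so $P_{G'}\not\equiv0$. Choose a minimal nonempty set $R$ of rows with $|\Nb_{G'}(R)|=|R|$. It defines an indecomposable factor $H$ of $G'$. A regular zero of $H$ would give one of $G-e$. By lemma \ref{tripod}, $P_H$ therefore takes its values on one real line.

Since $G$ is indecomposable, $\Nb_G(R)$ contains both $c_1,c_2$ and has $|R|+1$ elements. Let $\Delta$ be the vector of signed maximal minors of $Z$ on $R\times\Nb_G(R)$. The contraction formula gives
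\[
P_H=\pm(g_1t_1\Delta_{c_1}+g_2t_2\Delta_{c_2}).
\]
Thus $g_1\Delta_{c_1}$ and $g_2\Delta_{c_2}$ always lie on one real line. At the original regular zero, \eqref{indep} makes $\Delta$ a nonzero multiple of the restriction of $x$. So $g_1x_{c_1}$ and $g_2x_{c_2}$ lie on one real line. But $r$ is a tripod there. This proves the claim.

\emph{Step 3: $G$ is periodic tridiagonal.}
Draw an arc $c_1\to c_2$ for each facet. This digraph is strongly connected. Otherwise we could increase $\phi$ indefinitely on a proper set of columns which no arc enters. Each column has only three outgoing corners, and by step 2 each arc uses at least two. So each column has exactly one outgoing arc. After relabeling, the arcs form the cycle $1\to2\to\dots\to n\to1$. Let $u_c$ be the slack of $c\to c+1$. Then
\[
\Pi=\{u_c>0,\ u_1+\dots+u_n=\kappa\},\qquad0<\kappa\in\tfrac\pi2\Z .
\]
Of the three edges at column $c$, at least two begin a facet corner and at least two end one. Some edge does both. Its row $r_c$ has edges to $c-1,c,c+1$, in this order, with slacks $u_{c-1}$, $u_c$, and $\pi-u_{c-1}-u_c$. The last slack is positive on $\Pi$, so $\kappa\le\pi$.

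The rows $r_c$ are distinct. For $n\ne3$ this follows from their neighbors, counted with multiplicity. Suppose $n=3$ and two of them coincide. That row has slacks $u_1,u_2,u_3$, so $\kappa=\pi$. By step 2 another row has the slack $u_1$. Its remaining slacks are positive on $\Pi$ and sum to $u_2+u_3$. Both vanish at the vertex $u_1=\pi$, so neither is constant. The third edge therefore goes to column 3, and these slacks are $u_2,u_3$. The two rows of $Z$ are then proportional, contrary to \eqref{indep}.

Multiply the columns by powers of $i$ so that $u_c=\phi_c-\phi_{c+1}$ for $c<n$, and $u_n=\phi_n-\phi_1+\kappa$. Number the rows by $r_c=c$, and normalize their middle gains to $1$. The slacks force all other gains to be $-1$, except for $-e^{-i\kappa}$ and $-e^{i\kappa}$ on the two edges which close the cycle. Let $t_c^0,t_c^+,t_c^-$ be the variables at the positions $(c,c)$, $(c,c+1)$, $(c+1,c)$. Put $p_c=t_c^+t_c^-$ and $U_\pm=\prod_ct_c^\pm$. Up to a factor in $\{\pm1,\pm i\}$,
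\begin{equation}\label{jacobi}
P=\sum_I\ \prod_{c\in I}(-p_c)\prod_{c\notin I\cup(I+1)}t_c^0\ -\ e^{-i\kappa}U_+-e^{i\kappa}U_- ,
\end{equation}
where $I\subseteq\Z/n\Z$ runs over the sets with $I\cap(I+1)=\emptyset$.

A real polynomial has no regular zero. Hence $\kappa=\pi/2$, and $\Im P=U_+-U_-$. For $n=2,3$, the polynomial \eqref{jacobi} is a core of type $n$, contrary to assumption.

For $n\ge4$, set $t_1^0=0$. When all $p_c$ other than $p_1,p_3$ vanish,
\[
\Re P=-p_1(t_3^0t_4^0-p_3)\,t_5^0\cdots t_n^0 .
\]
This has a simple positive zero in $p_3$, which persists when the other $p_c$ are small and positive. Now vary $t_1^+/t_1^-$ with $p_1$ fixed. This leaves $\Re P$ unchanged and produces a simple zero of $\Im P$. We have found a regular zero with one edge deleted. This last contradiction proves the proposition.
\end{proof}

\section{Main results: proofs}\label{s5}

\begin{proof}[Proof of theorem \ref{cycles}]
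The characteristic polynomial is $F(\lambda)-\beta$, with $F(\lambda)=\prod_m(\lambda+a\alpha_m)$. The modulus $|F(i\omega)|$ has positive derivative for $\omega>0$. So nonzero imaginary eigenvalues are simple, and they occur exactly when $a<1$ and $\Theta(a)\in\Z$. A zero eigenvalue occurs exactly when $a=1$ and $\Theta(1)\in\Z$. In that case our hypothesis forces $a_+<1$.

Let $a<1$ and $\Theta=\Theta(a)\notin\Z$. We follow the argument of $F(i\omega)-\beta$. Write this number as $-\beta(1-F/\beta)$ for $0\le\omega\le\omega(a)$, and as $F\cdot(1-\beta/F)$ for $\omega\ge\omega(a)$. Both brackets stay in the right half plane. Since $F/\beta=e^{2\pi i\Theta}$ at $\omega(a)$, each bracket contributes $\pi(\Theta-\lfloor\Theta\rfloor-\frac12)$. The factor $F$ contributes $N\pi/2-2\pi\Theta-(1-\beta)\pi/2$. The total must be $(N-2\mu)\pi/2$. Therefore
\[
\mu(\A(a))=2\lfloor\Theta(a)\rfloor+(3-\beta)/2 .
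\]
If $\Theta(1)\notin\Z$, this extends to $a\ge1$ by hyperbolicity. The resolvent bound for large $a$ follows from diagonal dominance. Lemma \ref{lift} completes the proof.
\end{proof}

For general networks, positive variables $(t,\tau)$ define $A=(s_{mm'}t_{mm'}/\tau_m)\in\Q(\Gamma)$. This is a surjective submersion, and
\begin{equation}\label{norm}
P_\Gamma(t,\omega\tau)=\tau_1\cdots\tau_M\det(i\omega-A).
\end{equation}
We will split off one vertex, placed first:
\[
A=\begin{pmatrix}-d&\mathbf b^T\\\mathbf c&\hat A\end{pmatrix},\qquad
q(\lambda)=\det(\lambda-\hat A),\qquad h(\lambda)=\mathbf b^T(\lambda-\hat A)^{-1}\mathbf c .
\]
We call $(\mathbf b,\mathbf c,\hat A)$ the \emph{data} at this vertex. Then
\begin{equation}\label{schur}
\det(\lambda-A)=q(\lambda)\bigl(\lambda+d-h(\lambda)\bigr),\qquad
h(i\omega)=X(\omega^2)+i\omega Y(\omega^2),
\end{equation}
with real rational functions $X,Y$ which vanish at infinity. Let $\omega>0$ and $q(i\omega)\ne0$. Then $i\omega$ is an eigenvalue exactly if $X(\omega^2)=d$ and $Y(\omega^2)=1$. It is simple if $Y'(\omega^2)\ne0$.

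A regular zero does not by itself prevent two pairs of eigenvalues from crossing simultaneously in opposite directions. The next lemma deals with this.

\begin{lem}\label{single}
Let $\Gamma^0$ be strongly connected, with at least two vertices, and with self-loops at all vertices except $m$. Suppose $P_{\Gamma^0}$ has a regular zero. Then some $A_0\in\Q(\Gamma^0)$ has the following properties. Both $A_0$ and its principal submatrix without $m$ are invertible. The imaginary spectrum of $A_0$ is one simple pair, whose real part has nonzero differential on $\Q(\Gamma^0)$.
\end{lem}

\begin{proof}
The regular zeros form a manifold. Suppose the derivatives $\partial P/\partial\tau_j$, $j\ne m$, all vanish on it. Then it is locally invariant under translations of these $\tau_j$. So $P$ vanishes identically in them, for some positive values of the other variables. But their product has the nonzero coefficient $i^N\tau_m$, where $N$ is the number of vertices. Hence $\partial P/\partial\tau_j\ne0$ at some regular zero, for some $j\ne m$.

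Split off this vertex $j$. By \eqref{norm} we have $q(i)\ne0$, $X(1)=d\ne0$, and $Y(1)=1$. After a small perturbation of the data, the roots $\lambda_l$ of $q$ have pairwise distinct squares. Indeed, this is the nonvanishing of a polynomial, and it holds for suitable diagonal $\hat A$ with one zero entry. We may also assume that neither of the two determinants in the lemma vanishes identically as an affine function of $d$. For the first, use a cycle through $m$ and the self-loops off that cycle. For the second, use the self-loops.

For $z$ near $1$, put $d=X(z)$ and then divide row $j$ by $Y(z)$. The resulting matrix lies in $\Q(\Gamma^0)$. Its nonzero imaginary eigenvalues are $\pm i\sqrt{z'}$, for those $z'>0$ with $(X,Y)(z')=(X,Y)(z)$. Write $h(\lambda)=\sum_l\rho_l/(\lambda-\lambda_l)$. Then
\[
(X,Y)(z)=-\sum_l\frac{\rho_l}{z+\lambda_l^2}\,(\lambda_l,1).
\]
Choose $l$ with $\rho_l\ne0$. Consider the map $z\mapsto[X:Y:1]$ from the complex projective line to the projective plane. The point $[\lambda_l:1:0]$ has the single preimage $z=-\lambda_l^2$. The map is an immersion there, since $1/Y$ has a simple zero. It therefore has degree one onto its image, and is injective outside a finite set.

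Both $X$ and $Y$ are nonconstant. Choose $z$ near $1$ outside that finite set, with $Y'(z)\ne0$ and with both determinants nonzero. We obtain exactly one imaginary pair, and it is simple. Varying $d$ and the scale of row $j$ moves it in two independent real directions.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Proposition \ref{three} and \eqref{norm} show that (i) implies (iii). Conversely, let $A\in\Q(\Gamma)$ have the eigenvalue $i$, after scaling. Choose a minimal principal submatrix with this eigenvalue. The polynomial of its subnetwork has a zero at $\tau=(1,\dots,1)$. The derivatives in $\tau_m$ and $t_{mm}$ are $i$ and $-s_{mm}$ times the same nonzero minor. So the zero is regular, and the subnetwork contains a core. Multiplying by the $i\tau_j$ of the remaining vertices gives a core of $\Gamma$. Thus (i) and (iii) are equivalent, and both pass from subnetworks to $\Gamma$. In particular (ii) implies both: take $M=N$ and $\A'=0$ in \eqref{jac}.

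Now assume (iii). Choose a minimal subnetwork $\Gamma'$ with property (iii). It is strongly connected and has $N\ge2$ vertices.

\emph{Step 1: the total change of $\mu$.}
Split off any vertex $m$ of $\Gamma'$. Put $\sigma=-s_{mm}$, and define $\A(a)$ by $d=\sigma a$. By minimality, $q$ has no nonzero imaginary roots. Call the data \emph{good} if $q(0)h(0)\ne0$ and $h'(0)\ne1$, and if every positive solution of $Y(z)=1$ satisfies $Y'(z)\ne0$ and $X(z)\notin\{0,h(0)\}$.

Good data are dense. Indeed $q(0)h(0)\ne0$ holds generically, as in lemma \ref{single}. Then $X$ is nonconstant, since $X(0)=h(0)$. The remaining conditions exclude only finitely many positive multiples of $\mathbf b$.

For good data, $\A(0)$ and $\hat A$ are hyperbolic. There are finitely many Hopf values $a$, with simple imaginary eigenvalues. As $a\to\infty$, one eigenvalue is asymptotic to $-\sigma a$, and the others tend to those of $\hat A$. The resolvent stays bounded on the imaginary axis, by the Schur complement formula. A zero eigenvalue occurs only at $a_0=\sigma h(0)$. It is simple, has derivative $-\sigma/(1-h'(0))$, and is the only imaginary eigenvalue there. Hence the changes of $\mu$ over the maximal intervals of invertibility in $(0,\infty)$ add up to
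\begin{equation}\label{total}
\Sigma=\mu(\hat A)+\frac{1-\sigma}2-\mu(\A(0))-\iota,\qquad
\iota=\begin{cases}-\sigma\sign(1-h'(0)),&\sigma h(0)>0,\\0,&\sigma h(0)<0.\end{cases}
\end{equation}
By lemma \ref{lift}, it suffices to find a vertex and good data with $\Sigma\ne0$.

\emph{Step 2: a jump of $\iota$.}
Suppose that, for some vertex and some data,
\begin{equation}\label{TB}
q(0)\ne0,\qquad\sigma h(0)>0,\qquad h'(0)>0 .
\end{equation}
Dividing $\mathbf b$ by $h'(0)$ turns the characteristic polynomial of $\A(0)$ into
\[
p(\lambda)=q(\lambda)\bigl(\lambda-h(\lambda)/h'(0)\bigr).
\]
We claim that $p$ has no imaginary roots for generic data. The resultant of $p(\lambda)$ and $p(-\lambda)$ is rational in the data. So it suffices to find one choice supported on $\Gamma'$, with arbitrary signs, for which all roots of $p$ have negative real part.

Keep just one cycle through $m$, and give $\hat A$ a negative diagonal $-d_l$. The roots of $p$ are the $-d_l$ off the cycle, together with the roots of
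\[
\lambda\prod_l(1+\lambda/d_l)+\nu,\qquad\nu=\nu_0=\Bigl(\sum_l1/d_l\Bigr)^{-1}.
\]
Here $l$ runs over the other vertices of the cycle. For small $\nu>0$ these roots have negative real part. For $0<\nu\le\nu_0$, a root $i\omega$ with $\omega>0$ would satisfy $\omega\le\nu$. The argument of the first summand would then lie between $\pi/2$ and $\pi/2+1<\pi$, which is impossible. This proves the claim.

We thus obtain data satisfying \eqref{TB}, with $h'(0)=1$ and with $\A(0)$ hyperbolic. Choose good data nearby on either side of $h'(0)=1$. In \eqref{total} only $\iota$ changes. So one of the two values of $\Sigma$ is nonzero.

\emph{Step 3: a core which omits a self-loop.}
From now on assume that \eqref{TB} never holds, at any vertex. Take a core of $\Gamma'$. By minimality, no edge between different vertices is deleted to obtain it. We claim that some self-loop is deleted.

Suppose not, and write $d_l=-s_{ll}t_{ll}$. Let $T$ be the set of vertices whose $\tau_l$ is retained. It is nonempty, since a core is not real. If $T=\{l\}$, the terms containing $\tau_l$ have both coefficients $\pm i$. So the core contains the four terms of a product $(d_l+i\tau_l)(W-W')$, with monomials $W,W'$. They have four different coefficients and satisfy a multiplicative relation. The only relation among four terms of a core occurs in type 2, where two of the coefficients agree. Hence $|T|\ge2$.

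The product of the diagonal entries now supplies at least four terms with a relation. So the core has type 2, we may label $T=\{1,2\}$, and there is just one further term. Thus $\Gamma'$ is a single cycle with its self-loops. If $b$ denotes the product of its off-diagonal entries, the core is
\[
(d_1+i\tau_1)(d_2+i\tau_2)\,d_3\cdots d_N-b.
\]
It has a zero, so $d_1d_2<0$ and $b\,d_1\cdots d_N>0$. Split off vertex 1. Then $h(0)=b/(d_2\cdots d_N)$ has the sign $\sigma$ of $d_1$. Moreover $h'(0)=-h(0)\sum_{l\ge2}1/d_l$ is positive for small $|d_2|$. This is \eqref{TB}, a contradiction.

\emph{Step 4: a jump of $\mu(\A(0))$.}
Let $m$ be a vertex whose self-loop is deleted in the core. By proposition \ref{three}, lemma \ref{single} applies to $\Gamma'$ without this self-loop. Split off $m$, and let $\A(0)$ vary near the resulting $A_0$. Then $q(0)h(0)\ne0$, and $\mu(\hat A)$ is constant. So is $\iota$, because \eqref{TB} fails. But $\mu(\A(0))$ takes different values on the two sides of the hypersurface where the pair is imaginary. Both sides contain good data. Again one value of $\Sigma$ is nonzero, which proves (ii).
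\end{proof}

\begin{proof}[Proof of theorem \ref{deg}]
(a) Suppose regular zeros exist. The derivative of \eqref{norm} in $\omega$, at $\omega=1$, cannot vanish at all of them. Otherwise their manifold would be locally invariant under scaling of $\tau$, and some matrix would have infinitely many eigenvalues. So $\lambda=i$ is a simple eigenvalue at some regular zero.

At a simple eigenvalue $\lambda=i$, the zero is regular exactly if $d\lambda$ maps onto $\C$. Scaling of $A$ moves $\lambda$ in the imaginary direction. Hence regularity is equivalent to $d\Re\lambda\ne0$. Now apply proposition \ref{three}.

(b) Suppose $\mu$ differs at the endpoints of such a path $A(a)$. By the argument principle, $\det(i\omega-A(a))$ has nonzero winding number on the boundary of $[a_-,a_+]\times[\delta,1/\delta]$, for small $\delta>0$. So some irreducible factor $F$ of $P_\Gamma$ has nonzero winding number on a loop in the positive orthant. In particular $F$ is not a multiple of a real polynomial. Different factors involve disjoint variables, so it suffices to find a regular zero of $F$.

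For each variable $t_e$ of $F$, write $F=u+t_ev$. The polynomial $\Im(u\bar v)$ is nonzero, since otherwise $F\bar v=\bar Fv$, and $F$ would divide $\bar F$. Therefore $F$ has no zeros on the lines of a generically translated cubical grid. Take a fine grid in a box around our loop, and approximate the loop by a grid loop. The latter is a sum of boundaries of grid squares. One square has nonzero winding number, and hence an interior zero.

In coordinates centered at this zero, $F=b\xi+c\eta+d\xi\eta$ on the square. We have $bc\ne0$, as there are no zeros on the boundary. If the zero is not regular, we may rotate $F$ to make $b,c$ real. For real $d$, the function $F$ is real. For nonreal $d$, it omits the ray $(0,\infty)\,bcd$. Either way the winding number vanishes, a contradiction. By proposition \ref{three}, $\Gamma$ contains a core.
\end{proof}

Some limitations remain. As in \cite{Fie21}, the entries of the Jacobian are treated as independent, and the global alternative involves virtual periods. We do not assert stability of the periodic orbits. The search for a core is finite, but we do not claim an efficient algorithm. For networks with missing self-loops, we have no exact criterion for nonzero center index.

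\section{Four examples}\label{s6}

\subsection{Single cycles}\label{ex1}

As the $|\alpha_m|$ and $0<a<1$ vary, the sum of the arguments in \eqref{theta} fills the interval $\frac\pi2(\Na,\Na+N)$. So a cycle contains a core exactly if $(\Na,\Na+N)$ contains an integer congruent to $1-\beta$ modulo 4. The admissible values of $\Na$ are
\[
\begin{array}{c|cccc}
&N=2&N=3&N=4&N\ge5\\\hline
\beta=-1&1&0,1&0,1,3,4&\text{all}\\
\beta=+1&\text{none}&2,3&1,2,3&\text{all}
\end{array}
\]
In particular, theorem \ref{main}(ii) holds for every nondegenerate network with a cycle of length at least five, whatever its signs.

Take $N=5$, $\Na=3$, $\beta=+1$. Then $\Theta(0)=5/4$ and $\Theta(\infty)=3/2$. The family \eqref{cyc} is invertible on $(0,\infty)$, and its center indices sum to zero for every $\alpha$. So the theorem of \cite{Fie21} never applies, and the common scaling cannot serve in theorem \ref{main}(ii). Now let $\alpha=(8,8,-\frac14,-\frac14,-\frac14)$, and define $a_*$ by $\omega(a_*)=a_*$. Then
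\[
2\pi\Theta(a_*)=\tfrac32\pi+2\arctan\tfrac18+3\arctan\tfrac14\in(0,2\pi).
\]
Theorem \ref{cycles} gives global Hopf bifurcation on both $(0,a_*)$ and $(a_*,\infty)$.

\subsection{Chains}

Consider tridiagonal matrices of size $N\ge3$, with $d_m=-A_{mm}$ and $c_m=A_{m,m+1}A_{m+1,m}$. Prescribe the signs
\begin{gather*}
c_1,\dots,c_{N-2}>0>c_{N-1},\\
d_1>0,\qquad(-1)^md_m>0\quad(2\le m\le N-1),\qquad d_{N-1}d_N>0 .
\end{gather*}
Set $d_2,\dots,d_{N-1}$ and $\tau_1,\dots,\tau_{N-2}$ to zero. With $z_1=d_1$ and $z_{m+1}=-c_m/z_m$, elimination leaves
\[
z_1\cdots z_{N-2}\bigl((z_{N-1}+i\tau_{N-1})(d_N+i\tau_N)-c_{N-1}\bigr).
\]
Since $z_{N-1}d_N<0$, this is a core of type 2. So the chain induces global Hopf bifurcation.

No proper subnetwork has a Hopf point, because its strong components are proper subchains. A subchain without the last link has all $c_m>0$, and hence real spectrum. A subchain without the first link has all $c_md_md_{m+1}<0$. There is then a real diagonal $H$, with the signs of the $d_m$, for which $HA+A^TH$ is diagonal and negative definite. This excludes imaginary eigenvalues. Thus minimal oscillating networks can be arbitrarily large, with no single cycle capable of Hopf bifurcation.

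\subsection{The three cores}

In each of the following networks, $P_\Gamma$ is itself a core.
\begin{itemize}
\item Type 1: a negative cycle $1\to2\to3\to1$, an edge $2\to1$ which closes a negative 2-cycle, and a negative self-loop at vertex 1 only.
\item Type 2: the activator-inhibitor pair, a negative 2-cycle with self-loops of opposite signs.
\item Type 3: the rock-paper-scissors network on three vertices, with $s_{m+1,m}=-s_{m,m+1}=1$ for $m$ modulo 3, and no self-loops.
\end{itemize}
Setting any variable to zero removes one of the four coefficients $\pm1,\pm i$ altogether. So none of these networks contains another core, and all three types are needed in theorem \ref{deg}.

\subsection{Missing self-loops}\label{ex4}

Take positive edges $5\to1\to2\to3\to4$ and negative edges $4\to1$, $1\to5$, $2\to5$. Give vertex 5 a negative self-loop, and the other vertices none. The characteristic polynomials of this strongly connected network are
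\[
(\lambda+d)(\lambda^4+\rho)+b\lambda^3+c\lambda^2
=(\lambda+d)(\lambda^4+b\lambda^2+\rho)+(c-bd)\lambda^2,
\]
with arbitrary $b,c,d,\rho>0$. Zero is never a root. Imaginary roots occur exactly if $c=bd$ and $b^2\ge4\rho$. For $b^2>4\rho$ they form two simple pairs, and
\[
\frac{\partial\lambda}{\partial c}=-\frac{\lambda}{(\lambda+d)(4\lambda^2+2b)}
\]
has nonzero real part. By theorem \ref{deg}(a), the network contains a core.

However, the complement of $\{c=bd,\ b^2\ge4\rho\}$ in $(0,\infty)^4$ is connected. So all hyperbolic matrices in $\Q(\Gamma)$ have the same unstable dimension. The two pairs always cross together, in opposite directions, and every center index is zero. Without nondegeneracy, a core therefore need not yield global Hopf bifurcation in $\Q(\Gamma)$.

\end{document}
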